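\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ETh}{E_{\rm Th}}

\begin{document}

\title{Interaction corrections to the thermal conductance of disordered conductors of arbitrary size and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading electron-electron interaction correction to the heat current through a diffusive conductor of any size and shape, for any electrostatic environment and any bias. In linear response the violation of the Wiedemann-Franz law is a Landauer integral over a transmission function built from two diffusion propagators. The known results for infinite systems are limiting cases. In a finite sample the law is restored as $T^2$ below the Thouless energy. For a uniform interaction parameter the violation has the sign of that parameter in every geometry and at every temperature. In a wire it is smaller than one third of the thermal conductance quantum per channel, and the Coulomb interaction approaches this bound over a wide temperature range. In a film smaller than the charge spreading length, the logarithmic singlet correction is $3/2$ of the Wiedemann-Franz value, compared with $1/2$ in an infinite film.
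\end{abstract}

\maketitle

\section{Introduction}

Diffusing electrons screen each other slowly, and this gives singular interaction corrections to the transport coefficients of a disordered metal~\cite{AA85}. For charge transport these corrections are known both in bulk systems and in mesoscopic samples~\cite{SR03}. For heat transport the natural benchmark is the Wiedemann-Franz law,
\begin{equation}
K=\cL_0TG,\qquad \cL_0=\frac{\pi^2}{3}\Big(\frac{k_B}{e}\Big)^2 ,
\end{equation}
which relates the thermal conductance $K$ to the electrical conductance $G$. Niven and Smith~\cite{NS} calculated its violation in infinite systems of one, two and three dimensions, in both the singlet and triplet channels.

The restriction to infinite systems is serious. In one and two dimensions the Coulomb part of the violation comes from wavelengths up to the distance over which charge spreads in a time $\hbar/k_BT$. This distance far exceeds the thermal length $L_T=\sqrt{\hbar D/k_BT}$, where $D$ is the diffusion constant. For a metal wire at $0.1$~K it is of order $100~\mu$m. A typical mesoscopic sample is shorter than this, and the bulk formulae do not apply to it.

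In this paper we remove that restriction. To first order in $1/g$, where $g=hG/e^2$, we find the heat current for arbitrary geometry, interaction kernel and bias, Eq.~(\ref{nonlin}). In linear response this gives a closed expression, Eqs.~(\ref{landauer}) and (\ref{main}), for
\begin{equation}
\Delta K=K-\cL_0TG .
\end{equation}
From it we prove a sign theorem and a sharp bound, and we solve the wire and the rectangular film explicitly. Table~\ref{tab} lists the results for the Coulomb interaction. We set $\hbar=k_B=e=1$ and measure $\Delta K$ in units of the thermal conductance quantum $K_Q=\pi T/6$.

\begin{table}[h]
\renewcommand{\arraystretch}{2}
\begin{tabular}{|c|c|c|}
\hline\hline
Geometry & Temperature range & $\Delta K/K_Q$\\
\hline\hline
Any finite shape & $T\ll\ETh$ & $O(T^2/\ETh^2)$\\
\hline
Wire & $T\ll\ETh$ & $\dfrac{29\pi^2}{28350}\,(T/\ETh)^2$\\
\hline
Wire & $\ETh\ll T\ll1/\tau_{RC}$ & $\dfrac13-1.24\,\dfrac{L_T}{L}$\\
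\hline
Film, $L\times W$ & $\ETh\ll T\ll1/\tau_{RC}$ & $\dfrac{W}{\pi L}\Big[\ln\dfrac{W}{L_T}+\Lambda\Big(\dfrac LW\Big)\Big]$\\
\hline
Wire (bulk limit, known) & $T\gg1/\tau_{RC}$ & $0.75\,(TRC_{\rm tot})^{-1/2}$\\
\hline\hline
\end{tabular}
\caption{Singlet contribution to the violation of the Wiedemann-Franz law. Here $\ETh=D/L^2$ is the Thouless energy, $\tau_{RC}$ is the longest charge relaxation time, and $R$ and $C_{\rm tot}$ are the resistance and capacitance of the wire. The shape function $\Lambda$ is given in Eq.~(\ref{Lambda}).}
\label{tab}
\end{table}

Three difficulties have to be met. First, the local heat current of interacting electrons is delicate to define~\cite{NS,CA}. We avoid it by computing the energy that passes through the contacts. Second, energy is exchanged over distances comparable to the sample size, so no gradient expansion is possible. Third, the diffusion operator, the interaction and the temperature profile do not commute. What makes the problem solvable is that the profile is a harmonic function, so that its commutator with the diffusion operator is very simple.

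We now review the earlier work. The law holds for elastic scattering~\cite{CT}, and Castellani et al.~\cite{Cast} found that it survives the scaling corrections due to interactions. Livanov et al.~\cite{Liv} and Niven and Smith~\cite{NS} found additional terms that violate it. Catelani and Aleiner~\cite{CA} derived these terms from a kinetic equation, as the difference between the heat carried by neutral bosons and by ``ghosts''. Our two propagators describe the same two kinds of mode. The two-dimensional result was confirmed by Michaeli and Finkel'stein~\cite{MF} and combined with the renormalization group by Schwiete and Finkel'stein~\cite{SF}. These papers all treat infinite homogeneous media. The opposite limit of an open quantum dot was treated by Ahmadian et al.~\cite{ACA}.

The closest work is that of Raimondi et al.~\cite{Rai}, who averaged the Usadel equation over a fluctuating potential, as we do. For a translationally invariant system they wrote the long-wavelength part of the violation as $K/\cL_0TG=1+2\re Z_{\rm env}/(h/e^2)$, where $Z_{\rm env}$ is the local impedance of the environment. The number $1/3$ in Table~\ref{tab} could be guessed from this by inserting $R/6$, the mean resistance from a point of the wire to its ends. We show that this local expression corresponds to one of three terms in the complete answer, and we determine when it dominates. The general formula, the sign theorem, the bound, the crossover function and the film result are, to our knowledge, new.

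In Sec.~II we fix the notation by deriving the Drude conductances. In Sec.~III we state the general result and work out its consequences, and in Sec.~IV we draw conclusions. The general result is derived in the Appendix.

\section{Drude Conductances and the Wiedemann-Franz Law}

Consider a conductor in $d\le3$ dimensions with conductivity $\sigma({\bf r})$ and density of states $\nu({\bf r})$ (both spins), so that $D=\sigma/\nu$. It is joined by ideal contacts to reservoirs $a$ with distribution functions $f_a(\varepsilon)$. Define
\begin{equation}
H=-\nabla\cdot\sigma\nabla,\qquad H_X=-\nabla\cdot\sigma X\nabla ,
\end{equation}
where $X({\bf r})$ is any function. These operators act on functions that vanish at the contacts and have zero normal derivative on the insulating boundary.

The characteristic potential $\theta_a$~\cite{SL} solves $\nabla\cdot\sigma\nabla\theta_a=0$. It equals one on contact $a$ and zero on the others, and has zero normal derivative on the insulating boundary. Without interactions the distribution function is $f=\sum_a\theta_af_a$. The charge and energy currents entering through contact $a$ are
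\begin{equation}
(I_a,J_a)=\int d\varepsilon\,(1,\varepsilon)\int d{\bf r}\,\sigma\nabla\theta_a\cdot\nabla f .
\end{equation}
For two terminals we write $\theta=\theta_1$ and $p=\sigma|\nabla\theta|^2$. Then $G=\int p\,d{\bf r}$ and $K=\cL_0TG=gK_Q$, so the law holds. For more terminals, the choice $\theta=\sum_ax_a\theta_a$ gives the quadratic form of the conductance matrix, here and below.

Since $\theta$ is harmonic, the operator
\begin{equation}
S=[H,\theta]=-2\sigma\nabla\theta\cdot\nabla
\end{equation}
is real and antisymmetric, and
\begin{equation}
\label{alg}
[S,\theta]=-2p,\qquad H\theta+\theta H=2H_\theta .
\end{equation}

\section{The Interaction Corrections}

\subsection{General result}

We work in the diffusive regime, $T\tau\ll1$, with $\tau$ the elastic scattering time. All results are disorder averages to first order in $1/g$, at fixed $T/\ETh$, and to all orders in the interaction strength. As in Ref.~\cite{NS} we omit Cooperon terms. The potentials of the reservoirs and gates do not fluctuate.

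The singlet channel and the three triplet channels contribute additively, so we treat one channel with kernel $V({\bf r},{\bf r}')$. It enters through the electrochemical capacitance operator
\begin{equation}
C=(\nu^{-1}+V)^{-1}.
\end{equation}
A short-range interaction with Landau parameter $F>-1$ has $C=\nu/(1+F)$. This covers each triplet channel, and also the singlet channel of a uniformly gated conductor. For the Coulomb interaction, $\tau_{RC}$ is the largest eigenvalue of $H^{-1}C$. When $T\tau_{RC}\ll1$ we may set $C=0$, or $F=\infty$, whatever the electrostatic surroundings.

We need the bare and interacting diffusion propagators,
\begin{equation}
P_0=(H-i\omega\nu)^{-1},\qquad P=(H-i\omega C)^{-1},\qquad M=P-P_0 .
\end{equation}
They are symmetric operators, and a bar denotes $\omega\to-\omega$, which is complex conjugation. Subscripts $\pm$ denote the argument $\varepsilon\pm\omega/2$. With $\Phi=1-2f$ and an energy weight $w(\varepsilon)$, define
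\begin{equation}
\label{defs}
\omega N(\omega,{\bf r})=\int d\varepsilon\,f_+(1-f_-),\qquad
\Delta=\Phi_+-\Phi_-,\qquad Y=w_+\Phi_++w_-\Phi_- .
\end{equation}
In equilibrium $N$ is the Planck function. We show in the Appendix that, at any bias,
\begin{equation}
\label{nonlin}
\delta J_a=\int_0^\infty\frac{d\omega}{2\pi}\Big\{2\omega\re\!\int\! d{\bf r}\,\sigma\nabla\theta_a\!\cdot\!\nabla N\,M({\bf r},{\bf r})
+2i\omega^2\Tr\big(PH_N\bar P\,[C,\theta_a]\big)\Big\}+{\cal E}_a[\varepsilon]
\end{equation}
and $\delta I_a={\cal E}_a[1]$, where
\begin{equation}
\label{elastic}
{\cal E}_a[w]=\int_{-\infty}^{\infty}\frac{d\omega}{8\pi\omega}\int d\varepsilon\,
\Tr\big([H,\theta_a]\,YP_0\,[H,\Delta]\,M\big).
\end{equation}
Since $P({\bf r},{\bf r})$ is the impedance from ${\bf r}$ to ground, the first term of Eq.~(\ref{nonlin}) is the finite-size form of the term identified in Ref.~\cite{Rai}, with the ghost part subtracted. The second term exists only for a nonlocal interaction. The third is of Altshuler-Aronov type.

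For linear response we introduce the symmetric bilinear form
\begin{equation}
(A|A')=\Tr\big(S^TASA'\big).
\end{equation}
The correction to the electrical conductance is then
\begin{equation}
\label{dG}
\delta G=-\frac1\pi\int_0^\infty\frac{d\omega}{\omega}\,
\partial_\omega\Big(\omega\coth\frac{\omega}{2T}\Big)\re\,(P_0|M),
\end{equation}
and the violation of the Wiedemann-Franz law is
\begin{equation}
\label{landauer}
\Delta K=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\partial_TN\;\cT(\omega),
\end{equation}
\begin{equation}
\label{main}
\boxed{\;\cT=\re\Big[(P|P)-\tfrac13(P_0|P_0)-\tfrac23(P_0|P)\Big]
+2\omega^2\big\|(\re P)^{1/2}\,[C,\theta]\,(\re P)^{1/2}\big\|^2 .\;}
\end{equation}
The norm is the Hilbert-Schmidt norm, and $\re P=PH\bar P$ is a positive operator. The square bracket stands for $(M|M)+\frac43(P_0|M)$, which converges in the ultraviolet for $d\le3$. Thus $\Delta K$ needs no cutoff.

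By Eq.~(\ref{landauer}), $\Delta K/K_Q$ is a normalized thermal average of $\cT$. The moments of this average are
\begin{equation}
\label{mom}
\langle\omega^k\rangle_T=\frac{\Gamma(k+3)\,\zeta(k+2)}{2\zeta(2)}\,T^k .
\end{equation}

\subsection{Infinite systems}

We first check Eq.~(\ref{main}) against known results. In a homogeneous medium $S\to-2i\sigma\,{\bf q}\cdot\nabla\theta$. We factor out $\int|\nabla\theta|^2$ to obtain the conductivity $\Delta\kappa$, and write $k^2=-i\omega/D$.

For $d=1$, put $s=\sqrt{1+F}$. Then $(P|P)=s/k$, $(P_0|P_0)=1/k$ and $(P_0|P)=2s/[(s+1)k]$. Three triplet channels give
\begin{equation}
\Delta\kappa=\frac{3\zeta(3/2)}{8\sqrt{2\pi}}\,\frac{(s-1)(3s+1)}{s+1}\sqrt{DT}.
\end{equation}
Because $(s-1)^2(3s+1)=(4+3F)s-(4+5F)$, this is exactly the violating term in Table~1 of Ref.~\cite{NS}.

For $d=3$ and $C=0$ we have $(P|P)-(P_0|P_0)=k/2\pi$ and $(P_0|M)=k/6\pi$. Hence $\cT=7\re k/18\pi$ and
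\begin{equation}
\Delta\kappa=\frac{105\,\zeta(5/2)}{288\sqrt2\,\pi^{3/2}}\,\frac{T^{3/2}}{D^{1/2}},
\end{equation}
which again agrees with that table.

For $d=2$ the Coulomb interaction has $C=\nu q/(q+\kappa_2)$, where $\kappa_2$ is the inverse screening length. The range $\omega/D\kappa_2<q<|k|$ contributes $\pi^{-1}\int dq/q$ to $\cT$. This gives $\Delta\kappa=(T/12)\ln(D\kappa_2^2/T)$, as in Refs.~\cite{NS,Rai,CA,SF}.

\subsection{Sign and size of the violation}

In a finite sample $H$ has a gap, so $\cT$ is analytic at $\omega=0$. It is even in $\omega$, and $\cT(0)=0$ because $M(0)=0$. Therefore, for every shape and every interaction,
\begin{equation}
\Delta K/K_Q=O(T^2)\qquad(T\to0).
\end{equation}
The law is restored even though $\delta G$ tends to a finite limit.

At finite temperature $\cT(\omega)$ is a sum of terms of both signs, so we pass to the time domain. Differentiating $\int_0^\infty(1-\cos\xi x)\sinh^{-2}x\,dx=(\pi\xi/2)\coth(\pi\xi/2)-1$ twice with respect to $\xi$ gives
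\begin{equation}
\langle\cos\omega t\rangle_T=u(t)=3\,\frac{y\coth y-1}{\sinh^2y},\qquad y=\pi Tt .
\end{equation}
This function falls strictly from $1$ to $0$. Indeed, $du/dy$ is $3/\sinh^4y$ times
\begin{equation}
\tfrac32\sinh2y-y\cosh2y-2y=\sum_{j\ge2}\frac{4^j(2-2j)}{(2j+1)!}\,y^{2j+1}<0 .
\end{equation}

Now let $H\psi_n=\lambda_n\nu\psi_n$ with $\int\nu\psi_n^2=1$. Suppose that the interaction is diagonal in these modes, so that $C\psi_n=\nu\psi_n/(1+F_n)$. This holds for uniform $F$ in any geometry, including $F=\infty$. It also holds for any $V(q)$ in a homogeneous medium.

Let $t_n$ be an exponentially distributed time with mean $1/\lambda_n$, and put $t_n'=t_n/(1+F_n)$. The eigenvalues of $P_0$ and $P$ are then ${\sf E}\,e^{i\omega t_n}/\lambda_n$ and ${\sf E}\,e^{i\omega t'_n}/\lambda_n$, where ${\sf E}$ is the expectation. Equations~(\ref{landauer}) and (\ref{main}) give
\begin{equation}
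\label{time}
\frac{\Delta K}{K_Q}\ge\sum_{nm}\frac{S_{nm}^2}{\lambda_n\lambda_m}\,
{\sf E}\Big[u(t_n'+t_m')-\frac{u(t_n+t_m)+u(t_n+t_m')+u(t_n'+t_m)}{3}\Big],
\end{equation}
where the two times in each term are independent. We have dropped only the non-negative last term of Eq.~(\ref{main}). That term vanishes for uniform $F$, and Eq.~(\ref{time}) is then an equality.

If all $F_n\ge0$, the argument $t'_n+t'_m$ is the smallest of the four, so every bracket is non-negative. If $F$ is uniform and negative, it is the largest, so every bracket is negative. We have proved the following statement.

\emph{A repulsive interaction that is diagonal in the diffusion modes gives $\Delta K\ge0$. For uniform $F$, $\Delta K$ has the sign of $F$ for every shape and every $T>0$.}

Each bracket also lies strictly between $-1$ and $1$. From $H^{-1}SH^{-1}=[\theta,H^{-1}]$ and Eq.~(\ref{alg}) we find
\begin{equation}
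\sum_{nm}\frac{S_{nm}^2}{\lambda_n\lambda_m}=(H^{-1}|H^{-1})=2\Tr\big(pH^{-1}\big),
\end{equation}
which is finite for any network of thin wires. For a single wire, with arbitrary variation of cross-section and resistivity, $p\,dx=G\,|d\theta|$ and $H^{-1}(x,x)=\theta(1-\theta)/G$. The sum is therefore $2\int_0^1\theta(1-\theta)\,d\theta=1/3$. For uniform $F$ we obtain
\begin{equation}
\label{bound}
|\Delta K|<K_Q/3\qquad\text{per channel.}
\end{equation}

This bound is sharp. For $F=\infty$ all $t'_n$ vanish, and each bracket rises monotonically from $0$ to $1$ as $T$ increases. Thus for $\ETh\ll T\ll1/\tau_{RC}$ the Coulomb interaction produces a plateau,
\begin{equation}
\label{plateau}
\frac{K}{\cL_0TG}=1+\frac13\,\frac{R}{h/e^2},
\end{equation}
whatever the profile of the wire. For a network, $1/3$ is replaced by $2\Tr(pH^{-1})$. By the same argument a triplet channel with fixed $F$ contributes nothing as $T/\ETh\to\infty$.

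\subsection{Wires}

For a uniform wire the whole crossover can be found. Measure $x$ in units of $L$, so that $S=-2\partial_x$. The Green function of $-\partial_x^2+\alpha^2$ is $\sinh(\alpha x_<)\sinh[\alpha(1-x_>)]/(\alpha\sinh\alpha)$. For two such functions, with parameters $\alpha$ and $\beta$, the bilinear form is
\begin{align}
b(\alpha,\beta)&=\frac{8}{\sinh\alpha\sinh\beta}\iint_{x,z>0,\ x+z<1}\!dx\,dz\,
\cosh\alpha x\,\sinh\beta x\,\sinh\alpha z\,\cosh\beta z\nonumber\\
&=2\,\frac{{\cal I}(\alpha+\beta)-{\cal I}(\alpha-\beta)}{\sinh\alpha\sinh\beta},
\qquad {\cal I}(z)=\frac{\sinh z}{2z}-\frac{\cosh z-1}{z^2}.
\label{b}
\end{align}
In particular $b(0,0)=1/3$, and
\begin{equation}
b(\alpha,\alpha)=\frac{\coth\alpha}{\alpha}-\frac1{\alpha^2},\qquad
b(\alpha,0)=\frac{2\coth\alpha}{\alpha}-\frac6{\alpha^2}+\frac{8\tanh(\alpha/2)}{\alpha^3}.
\end{equation}
With $\alpha^2=-i\omega/\ETh$ and $\beta^2=\alpha^2/(1+F)=-i\omega RC_{\rm tot}$, we have
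\begin{equation}
\label{wire}
\cT=\re\big[b(\beta,\beta)-\tfrac13b(\alpha,\alpha)-\tfrac23b(\alpha,\beta)\big].
\end{equation}
For $F\gg1$ and $|\beta|\gg1$ the leading term is $\re(1/\beta)$, which gives the last row of Table~\ref{tab}. For $\beta\to0$,
\begin{equation}
\cT=\frac13-\frac13\re\Big[\frac{5\coth\alpha}{\alpha}+\frac{16\tanh(\alpha/2)}{\alpha^3}\Big].
\end{equation}
This behaves as $(29/22680)(\omega/\ETh)^2$ at low frequency, and as $\frac13-\frac53\sqrt{\ETh/2\omega}$ at high frequency. Using Eq.~(\ref{mom}),
\begin{equation}
\label{wirelim}
\frac{\Delta K}{K_Q}=
\begin{cases}
\dfrac{29\pi^2}{28350}\Big(\dfrac{T}{\ETh}\Big)^2+O(T^4/\ETh^4), & T\ll\ETh,\\[3mm]
\dfrac13-\dfrac{15\,\zeta(3/2)}{4\sqrt2\,\pi^{3/2}}\,\dfrac{L_T}{L}+O(L_T^2/L^2), & T\gg\ETh .
\end{cases}
\end{equation}

The plateau has a simple interpretation as heat exchange through Johnson noise~\cite{SSC}. The wire and its grounded contacts form a closed loop. Two of its elements, with resistances $R\,d\theta$ and $R\,d\theta'$, are coupled with transmission $4\,d\theta\,d\theta'$. Summing over pairs gives $\frac12\iint4(\theta-\theta')^2d\theta\,d\theta'=1/3$. A related excess heat flow, governed by the Fano factor, has been reported for a metallic island with quantum point contacts~\cite{Sivre}.

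The plateau survives at arbitrary temperature bias. Set $C=0$ in Eq.~(\ref{nonlin}), so that $M=H^{-1}-P_0$. The traces containing $P_0$ are bounded by a constant times $\sum_n|n^2\pi^2+\alpha^2|^{-1}=O(1/|\alpha|)$, and they give relative corrections of order $L_T/L$. In the remaining term we use $f(-\varepsilon)=1-f(\varepsilon)$ and write $f$ as a step plus an odd function $\delta f$. Then
\begin{equation}
\int_0^\infty\omega N\,d\omega=\iint_{x+y>0}f(x)f(y)\,dx\,dy=\int\varepsilon\,\delta f\,d\varepsilon
=\frac{\pi^2}{6}\big[\theta T_1^2+(1-\theta)T_2^2\big].
\end{equation}
The term quadratic in $\delta f$ drops out because it is unchanged under $(x,y)\to(-x,-y)$ and $\int\delta f=0$. Up to terms that vanish as $L_T/L\to0$, the total heat current is
\begin{equation}
J=\frac{\pi}{12}\Big(g+\frac13\Big)\big(T_1^2-T_2^2\big).
\end{equation}

\subsection{Films}

Consider a rectangle of length $L$ and width $W$, with contacts along the two sides of length $W$. Take $C=0$ and let $r=L/W$. The operator $S$ does not mix transverse modes. With $a_m=\pi mr$ and $a'_m=(a_m^2+\alpha^2)^{1/2}$,
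\begin{equation}
\label{filmsum}
\cT=\re\sum_{m\ge0}\big[b(a_m,a_m)-\tfrac13b(a_m',a_m')-\tfrac23b(a_m',a_m)\big].
\end{equation}
This holds for all $\omega/\ETh$. For $|\alpha|\gg1$ at fixed $r$, Eq.~(\ref{b}) allows us to replace $b(a',a')$ by $1/a'$ and $b(a',a)$ by $2/(a+a')$. The errors are $O(|a'|^{-2})$ and $O(e^{-a}/|\alpha|)$, and their sum over $m$ is $O(1/|\alpha|)$. To this accuracy,
\begin{equation}
\cT=\frac13+\sum_{m\ge1}\Big[\frac{\coth a_m-1}{a_m}-\frac1{a_m^2}\Big]
+\re\sum_{m\ge1}\Big[\frac1{a_m}-\frac1{a'_m}\Big]
+\frac23\re\sum_{m\ge1}\Big[\frac1{a'_m}-\frac2{a_m+a'_m}\Big].
\end{equation}
Expanding $\coth a_m$ in powers of $e^{-2a_m}$, the first sum equals $-(2/\pi r)\ln\eta(ir)-1/6-1/(6r^2)$, where $\eta$ is the Dedekind function. The second equals $[\ln(\alpha/2\pi r)+\gamma_E]/\pi r+O(1/|\alpha|)$, with $\gamma_E$ Euler's constant. The third becomes an integral, and the substitution $a=\alpha\sinh v$ gives $-1/(2\pi r)$.

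From Eq.~(\ref{mom}), $\langle\ln(\omega/T)\rangle_T=3/2-\gamma_E+\zeta'(2)/\zeta(2)$. Therefore
\begin{equation}
\label{film}
\Delta K=\frac{T}{6}\,\frac WL\Big[\ln\frac{W}{L_T}+\Lambda(r)+O(L_T/L)\Big],
\end{equation}
\begin{equation}
\label{Lambda}
\Lambda(r)=-2\ln\eta(ir)+\frac\pi6\Big(r-\frac1r\Big)+\frac5{12}+\frac{\gamma_E}{2}
+\frac{\zeta'(2)}{2\zeta(2)}-\ln2\pi .
\end{equation}
For a square, $\Lambda(1)\approx-0.89$.

Equation~(\ref{dG}) gives the usual $\delta G=-(W/2\pi^2L)\ln(1/T\tau)$. To logarithmic accuracy, the full singlet correction to $\kappa=KL/W$ is thus
\begin{equation}
\delta\kappa=\frac T{12}\Big[\ln\frac{TW^2}{D}-2\ln\frac1{T\tau}\Big].
\end{equation}
The slope of $\delta\kappa/T$ against $\ln T$ is $1/4$. The Wiedemann-Franz law would give $1/6$, and the infinite film gives $1/12$~\cite{NS}. The violating term therefore has the opposite temperature dependence to that in the bulk.

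\section{Conclusions}

We have found the interaction correction to the heat current of a diffusive conductor without assuming that the conductor is large, homogeneous or close to equilibrium. The Coulomb contribution to the Lorenz number is not monotonic in temperature. It grows as $T^2$ below the Thouless energy. It then saturates in a wire, or grows logarithmically in a film. Only for $T\gg1/\tau_{RC}$ does it decrease in the way predicted by the bulk theory.

The difference is large in practice. Take a wire with $L=10~\mu$m, $R=1$~k$\Omega$, $C_{\rm tot}=0.5$~fF and $D=100$~cm$^2$/s at $T=0.1$~K. Then $L/L_T\approx11$ and $TRC_{\rm tot}\approx0.007$. The bulk formula would give $\Delta K\approx9K_Q$. Equation~(\ref{wirelim}) gives about $0.2K_Q$, which raises the Lorenz number by roughly one percent. A comparison of wires of different resistance would test Eq.~(\ref{plateau}) with no adjustable parameter. The sample-specific violation found by Vavilov and Stone~\cite{VS} is a separate effect, which dies away for $T\gg\ETh$.

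Our results are first order in $1/g$. We have not bounded the higher orders, which include strong energy relaxation in very long samples. We have also assumed that the contacts are grounded at frequencies of order $T$. Finally, Eq.~(\ref{main}) holds for any interaction, but the sign theorem has been proved only for interactions diagonal in the diffusion modes, and the bound (\ref{bound}) only for uniform $F$.

\appendix*
\section{Derivation of the Heat Current}

\subsection{Equations of motion}

We start from the Keldysh sigma model~\cite{KA,KL},
\begin{equation}
i{\cal S}=-\frac\pi4\Tr\big[\sigma(\nabla Q)^2+4i\nu(\varepsilon-\phi_1-\phi_2\tau_x)Q\big]
+2i\int dt\,d{\bf r}\,\phi_2(V^{-1}+\nu)\phi_1 ,
\end{equation}
where $\tau_x$ acts in Keldysh space and $Q^2=1$. In this formula and in Eqs.~(\ref{S2}) and (\ref{S3}) the trace includes energy indices. Elsewhere it is over space only.

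The action is of order $g$. Without Cooperons, the fluctuations of $Q$ at $\phi=0$ give no correction to the current at one loop. To relative order $1/g$ we therefore solve the saddle-point equation to second order in $\phi$, and average with the Gaussian action for $\phi$. In a triplet channel, $\phi$ and the first-order fluctuations of $Q$ carry one Pauli spin matrix. This squares to one, so the calculation is identical.

During the derivation we give $\nu-C$ a smooth kernel and cut off $|\omega|$ at $1/\tau$. All traces then converge and can be permuted cyclically. Both cutoffs can be removed in Eqs.~(\ref{landauer}) and (\ref{main}).

The constraint is solved by
\begin{equation}
Q=\begin{pmatrix}1-\Phi Z&2\Phi-\Phi Z\Phi\\ Z&-1+Z\Phi\end{pmatrix},
\end{equation}
with $Z=0$ and $\Phi=1-2f_a$ on the contacts. The first term of the action becomes
\begin{equation}
\label{S2}
-\pi\Tr\Big\{\sigma\nabla Z\cdot\nabla\Phi+\tfrac12\sigma(Z\nabla\Phi)^2
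-i\nu Z[\varepsilon-\phi_1,\Phi]-i\nu\phi_2(2\Phi+Z-\Phi Z\Phi)\Big\}.
\end{equation}
A static potential drops out of the commutator, so the mean field plays no role. Varying $Z$ gives
\begin{equation}
\label{eom}
H\Phi-i\nu[\varepsilon-\phi_1,\Phi]+\sigma\nabla\Phi\,Z\,\nabla\Phi-i\nu(\phi_2-\Phi\phi_2\Phi)=0 .
\end{equation}
Varying $\Phi$ gives, to first order in $\phi_2$, a field $Z$ that is local in time:
\begin{equation}
Z(\omega)=2i\bar P_0\,\nu\phi_2(\omega).
\end{equation}
Higher orders in $Z$ average to zero because $\langle\phi_2\phi_2\rangle=0$.

From now on $\Phi$ denotes the zeroth-order solution of Sec.~II, which is harmonic in ${\bf r}$. Put $\chi=P_0\nu\phi_1$. The first-order correction $\delta\Phi$, taken between energies $\varepsilon\pm\omega/2$, obeys
\begin{equation}
\label{dPhi}
P_0^{-1}\delta\Phi=i\Delta\,P_0^{-1}\chi+\tfrac12(1-\Phi_+\Phi_-)\bar P_0^{-1}Z
-\sigma Z\,\nabla\Phi_+\!\cdot\!\nabla\Phi_- .
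\end{equation}
Let $B=1+2N$, which is odd in $\omega$. Then
\begin{equation}
\label{ints}
\int d\varepsilon\,\Delta=2\omega,\qquad
\int d\varepsilon\,(1-\Phi_+\Phi_-)=2\omega B,\qquad
\int d\varepsilon\,\sigma\nabla\Phi_+\!\cdot\!\nabla\Phi_-=\omega\,(HB).
\end{equation}
Here $(HB)=-\nabla\cdot\sigma\nabla B$, and the third relation follows from the second. The product rule gives $BHZ-(HB)Z=2H_BZ-H(BZ)$. Integrating Eq.~(\ref{dPhi}) over energy therefore yields
\begin{equation}
\label{intdPhi}
\int d\varepsilon\,\delta\Phi=\omega\,\big(2i\chi+2P_0H_BZ-BZ\big).
\end{equation}

\subsection{Field correlators}

A star will denote the Fourier component at $-\omega$. At second order, the terms of Eq.~(\ref{S2}) that contain $\delta\Phi$ cancel by the equation for $Z$. What remains is
\begin{equation}
\label{S3}
-\pi\Tr\Big\{i\nu Z[\phi_1,\Phi]+\tfrac12\sigma(Z\nabla\Phi)^2-i\nu\phi_2(Z-\Phi Z\Phi)\Big\}.
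\end{equation}
By Eq.~(\ref{ints}), the first term gives $i\omega Z^*\nu\phi_1$ at each frequency. It combines with the bare action into $2i\phi_2^*V_s^{-1}\phi_1$, where
\begin{equation}
V_s^{-1}=V^{-1}+\nu+i\omega\nu P_0\nu
\end{equation}
defines the screened interaction. Since $\nu(V^{-1}+\nu)^{-1}\nu=\nu-C$, summing the geometric series for $P$ gives
\begin{equation}
\label{Mid}
M=-i\omega P_0\nu V_s\nu P_0=-i\omega P(\nu-C)P_0 .
\end{equation}

The other two terms give $\omega\int d{\bf r}\,[\frac12BZ\,P_0^{-1}Z^*-\frac14(HB)ZZ^*]$. After symmetrizing in $\omega$ and integrating by parts, this is $\frac12\omega Z^*H_BZ$. The Gaussian action is thus
\begin{equation}
i{\cal S}=\int\frac{d\omega}{2\pi}\Big[-i\omega\,Z^*M^{-1}\chi+\frac\omega2\,Z^*H_BZ\Big].
\end{equation}
Its correlators, written as operator kernels, are
\begin{equation}
\label{corr}
\langle\chi Z^*\rangle=\frac{M}{i\omega},\qquad
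\langle Z\chi^*\rangle=\frac{i\bar M}{\omega},\qquad
\langle\chi\chi^*\rangle=\frac{MH_B\bar M}{\omega},\qquad
\langle ZZ^*\rangle=0 .
\end{equation}

\subsection{The current}

The average of Eq.~(\ref{eom}) at second order is $H\langle\Phi^{(2)}\rangle={\cal R}$, with
\begin{equation}
{\cal R}=-\big\langle i\nu[\phi_1,\delta\Phi]+i\nu(\delta\Phi\,\phi_2\Phi+\Phi\phi_2\,\delta\Phi)
+\sigma(\nabla\delta\Phi\,Z\nabla\Phi+\nabla\Phi\,Z\nabla\delta\Phi)\big\rangle .
\end{equation}
On a contact $Q$ does not fluctuate, and $\langle Z\rangle=0$ everywhere. The mean spectral current through contact $a$ is therefore the flux of $\sigma\nabla\langle f\rangle$. By Green's theorem, the correction to the current with weight $w$ is $\frac12\int d\varepsilon\,w\int d{\bf r}\,\theta_a{\cal R}$.

We drop the index $a$ and shift $\varepsilon$ to the centre energy of $\delta\Phi$. The correction becomes $\frac12\int(d\omega/2\pi)(X_1+X_2)$, where
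\begin{align}
X_1&=i\int d\varepsilon\,(w_+-w_-)\Tr\big(\theta\,\langle\delta\Phi\,\chi^*\rangle\bar P_0^{-1}\big),\\
X_2&=-\int d\varepsilon\,\Tr\big(\tfrac12\theta YAP_0^{-1}+\theta\sigma\nabla Y\!\cdot\!\nabla A\big).
\end{align}
Here, by Eqs.~(\ref{dPhi}) and (\ref{corr}),
\begin{equation}
\omega A\equiv\omega\langle\delta\Phi\,Z^*\rangle=P_0\Delta P_0^{-1}M=\Delta M-P_0[H,\Delta]M .
\end{equation}

Since $Y$ is harmonic, $P_0^{-1}\theta Y=\theta YP_0^{-1}-2\theta\sigma\nabla Y\cdot\nabla+SY$. The gradient terms in $X_2$ then cancel, leaving
\begin{equation}
\label{X2}
X_2=\frac1{2\omega}\int d\varepsilon\,
\Tr\big(-\theta Y\Delta P_0^{-1}M-SY\Delta M+SYP_0[H,\Delta]M\big).
\end{equation}
The last term gives ${\cal E}[w]$. For $w=1$ we have $X_1=0$ and $\int Y\Delta\,d\varepsilon=0$, so $\delta I={\cal E}[1]$.

For $w=\varepsilon$ we have $Y\Delta=\varepsilon(\Phi_+^2-\Phi_-^2)+\frac12\omega\Delta^2$. With $n_0=\int(1-\Phi^2)\,d\varepsilon$, the two pieces integrate to $\omega n_0$ and $2\omega^2B-\omega n_0$. Hence $\int Y\Delta\,d\varepsilon=2\omega^2B$. Equations~(\ref{intdPhi}) and (\ref{corr}) also give
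\begin{equation}
\label{X1}
X_1=\omega\Tr\big(\theta B\bar M\bar P_0^{-1}\big)-2\omega\Tr\big(\theta PH_B\bar M\bar P_0^{-1}\big).
\end{equation}
The first term here cancels the first term of Eq.~(\ref{X2}), after transposition and $\omega\to-\omega$. Two terms remain.

\emph{(i)} The second term of Eq.~(\ref{X2}) is $-\omega\Tr(SBM)$. As $S$ is antisymmetric and $M$ symmetric, this equals
\begin{equation}
-\frac\omega2\Tr\big([S,B]M\big)=2\omega\int d{\bf r}\,\sigma\nabla\theta\cdot\nabla N\,M({\bf r},{\bf r}).
\end{equation}
Combining $\pm\omega$ gives the first term of Eq.~(\ref{nonlin}).

\emph{(ii)} By Eq.~(\ref{Mid}), the second term of Eq.~(\ref{X1}) is $-2i\omega^2\Tr[\theta PH_B\bar P(\nu-C)]$. Adding its transposed value at $-\omega$ gives $2i\omega^2\Tr(PH_B\bar Pc)$, where $c=[C,\theta]$. A constant part of $B$ does not contribute, because $PH\bar P=\re P$ is symmetric and $c$ is antisymmetric. We may thus replace $B$ by $2N$, which gives the second term of Eq.~(\ref{nonlin}).

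\subsection{Linear response}

For a small bias $[H,\Delta]=S\,\delta\Delta$, where $\delta\Delta$ is the difference of $\Delta$ between the two reservoirs. Then
\begin{equation}
{\cal E}[w]=-\int_0^\infty\frac{d\omega}{4\pi\omega}\re\,(P_0|M)\int d\varepsilon\,Y\delta\Delta .
\end{equation}
In equilibrium $1-\Phi_+\Phi_-=B\Delta$ and $\int\varepsilon^2\Delta\,d\varepsilon=2\pi^2T^2\omega/3+\omega^3/6$. A voltage $U$ changes $\Phi$ by $-U\Phi'$, and a temperature difference $\delta T$ changes it by $-\varepsilon\Phi'\,\delta T/T$. For $w=1$ and $w=\varepsilon$ respectively,
\begin{align}
\int d\varepsilon\,Y\delta\Delta&=2U\!\int\! d\varepsilon\,\partial_\omega(B\Delta)=4U\,\partial_\omega(\omega B),\\
\int d\varepsilon\,Y\delta\Delta&=\frac{2\delta T}{T}\!\int\! d\varepsilon\Big(\varepsilon^2-\frac{\omega^2}4\Big)\partial_\omega(B\Delta)
=\delta T\Big[\frac{4\pi^2T}{3}\,\partial_\omega(\omega B)+\frac43\,\omega^2\partial_TN\Big].
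\end{align}
The first line gives Eq.~(\ref{dG}). The first term of the second line gives $\cL_0T\,\delta G$. Using $\delta N=\theta\,\delta T\,\partial_TN$ in the other terms of Eq.~(\ref{nonlin}), we obtain Eq.~(\ref{landauer}) with
\begin{equation}
\label{T3}
\cT=2\re\Tr(pM)+2i\omega\Tr\big(PH_\theta\bar Pc\big)-\tfrac23\re\,(P_0|M).
\end{equation}

It remains to rearrange the first two terms. Substituting $H=P^{-1}+i\omega C=\bar P^{-1}-i\omega C$ and using Eq.~(\ref{alg}) gives
\begin{equation}
2PH_\theta\bar P=\theta\bar P+P\theta+i\omega Pc\bar P,\qquad
PSP=[\theta,P]+i\omega PcP,\qquad P_0SP_0=[\theta,P_0].
\end{equation}
Since $P$ is symmetric and $c$ antisymmetric, the first identity implies
\begin{equation}
2i\omega\Tr\big(PH_\theta\bar Pc\big)=\omega\Tr\big([c,\theta]\im P\big)-\omega^2\Tr\big(cPc\bar P\big).
\end{equation}
The other two, together with $[S,\theta]=-2p$, imply
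\begin{equation}
(P|P)-(P_0|P_0)=2\Tr(pM)-i\omega\Tr\big([c,\theta]P\big)+\omega^2\Tr(cPcP).
\end{equation}
Finally, $\Tr(cPc\bar P)+\re\Tr(cPcP)=2\Tr(c\,\re P\,c\,\re P)$. The first two terms of Eq.~(\ref{T3}) therefore add up to
\begin{equation}
\re\big[(P|P)-(P_0|P_0)\big]+2\omega^2\Tr\big(c^T\re P\;c\,\re P\big),
\end{equation}
and Eq.~(\ref{main}) follows.

\begin{thebibliography}{99}
\bibitem{AA85} B. L. Altshuler and A. G. Aronov, in \emph{Electron-Electron Interactions in Disordered Systems}, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).
\bibitem{SR03} P. Schwab and R. Raimondi, Ann. Phys. (Leipzig) {\bf 12}, 471 (2003).
\bibitem{NS} D. R. Niven and R. A. Smith, Phys. Rev. B {\bf 71}, 035106 (2005); cond-mat/0301451.
\bibitem{CA} G. Catelani and I. L. Aleiner, JETP {\bf 100}, 331 (2005); cond-mat/0405333.
\bibitem{CT} G. V. Chester and A. Thellung, Proc. Phys. Soc. London {\bf 77}, 1005 (1961).
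\bibitem{Cast} C. Castellani, C. Di Castro, G. Kotliar, P. A. Lee, and G. Strinati, Phys. Rev. Lett. {\bf 59}, 477 (1987).
\bibitem{Liv} D. V. Livanov, M. Yu. Reizer, and A. V. Sergeev, Sov. Phys. JETP {\bf 72}, 760 (1991).
\bibitem{MF} K. Michaeli and A. M. Finkel'stein, Phys. Rev. B {\bf 80}, 115111 (2009); arXiv:0909.2482.
\bibitem{SF} G. Schwiete and A. M. Finkel'stein, arXiv:1509.02519 and arXiv:1510.06529.
\bibitem{ACA} Y. Ahmadian, G. Catelani, and I. L. Aleiner, Phys. Rev. B {\bf 72}, 245315 (2005); cond-mat/0509378.
\bibitem{Rai} R. Raimondi, G. Savona, P. Schwab, and T. L\"uck, Phys. Rev. B {\bf 70}, 155109 (2004); cond-mat/0402245.
\bibitem{SL} E. V. Sukhorukov and D. Loss, Phys. Rev. B {\bf 59}, 13054 (1999); cond-mat/9809239.
\bibitem{SSC} D. R. Schmidt, R. J. Schoelkopf, and A. N. Cleland, Phys. Rev. Lett. {\bf 93}, 045901 (2004).
\bibitem{Sivre} E. Sivre et al., Nat. Commun. {\bf 10}, 5638 (2019).
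\bibitem{VS} M. G. Vavilov and A. D. Stone, Phys. Rev. B {\bf 72}, 205107 (2005).
\bibitem{KA} A. Kamenev and A. Andreev, Phys. Rev. B {\bf 60}, 2218 (1999); cond-mat/9810191.
\bibitem{KL} A. Kamenev and A. Levchenko, Adv. Phys. {\bf 58}, 197 (2009); arXiv:0901.3586.
\end{thebibliography}

\end{document}
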